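# Generator Identification for Nonlinear SDEs from Finitely Many Snapshots

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the generator of a nonlinear stochastic differential equation (SDE) can be identified from the marginal distributions of one population at finitely many fixed times. For every smooth nondegenerate SDE on the $d$-dimensional torus and almost every initial density, $d(d+5)/2+5$ such snapshots determine both the drift and the state-dependent diffusion matrix, under an explicit condition on the first few observation times. With additive noise, $2d+5$ snapshots suffice. No parametric or gradient structure is assumed. The identification is global, and it is Lipschitz stable on compact sets of candidates. The leading term $d^2/2$ is optimal. For gradient flows with unknown diffusivity and $d\geqslant2$, we find the exact number: three snapshots at arbitrary times suffice, and two do not.

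## 1 Introduction

The generator of an SDE determines how the system responds to interventions [16]. This led Wang et al. [18] to ask when observational data determine the generator. They gave generic conditions for linear SDEs, given the distribution of the entire solution process.

In many experiments the dynamics are nonlinear and trajectories are unavailable. Single-cell sequencing, for example, destroys each cell that it measures. One then sees only *snapshots*, that is, the densities $p_k$ of $X_{t_k}$ at times $0=t_0<t_1<\dots<t_K$. We study this problem on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ for two types of SDEs.

1. General SDEs.
$$dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0\sim p_0,\tag{1}$$
where $b$ and the positive definite matrix $c=\sigma\sigma^\top$ are unknown functions.

2. Gradient-flow SDEs.
$$dX_t=-\nabla\psi(X_t)dt+\sqrt{2\alpha}\,dW_t,\qquad X_0\sim p_0,\tag{2}$$
where the function $\psi$ and the constant $\alpha>0$ are unknown.

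Snapshots can hide circulation in the drift, and they can confound drift with diffusion [19]. Existing results therefore assume a linear or gradient drift [5, 6, 7, 12], or access to time derivatives of the density [14]. Even for (2), the available three-snapshot guarantee excludes only a countable list of candidates [6].

We prove that a number of snapshots depending only on $d$ excludes all other candidates at once.

| Model | Snapshots that suffice | Snapshots that do not suffice |
|---|---|---|
| arbitrary $b(x)$ and $c(x)$ | $d(d+5)/2+5$ | $d(d-1)/2+2$ |
| arbitrary $b(x)$, diagonal $c(x)$ | $3d+5$ | |
| arbitrary $b(x)$, unknown constant $c$ | $2d+5$ | |
| gradient flow, $d\geqslant2$ | $3$ | $2$ |

The upper bounds hold for **every** smooth generator in the model and almost every initial density. The first three rows require conditions A1 and A2 below on the times. For $d\geqslant 2$, the times $0,1,e,4,5,6,\dots$ satisfy them.

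## 2 Background knowledge

### 2.1 Background knowledge of Fokker–Planck operators

Write $H^m$ for the real Sobolev space on $\mathbb T^d$ and $\|\cdot\|_m$ for its norm. Fix any integer $r>d/2+2$. Let $\mathcal D$ be the Hilbert space of operators
$$Du=a:\nabla^2u+v\cdot\nabla u+gu$$
with $a$ symmetric, normed by the $H^r$ norm of $(g,v,a)$. Let $\mathcal E\subset\mathcal D$ be the open set on which $a(x)$ is positive definite for all $x$. An operator is *smooth* if its coefficients are $C^\infty$.

The generator of (1) is $\mathcal L=b\cdot\nabla+\frac12c:\nabla^2$, and the density of $X_t$ is $e^{tP}p_0$, where $P=\mathcal L^*$. Conversely, every $P\in\mathcal E$ with $P^*1=0$ arises in this way, with $c=2a$ and $b=2\operatorname{div}a-v$. We call such a $P$ a *Fokker–Planck operator*. Identifying $P$ is equivalent to identifying $\mathcal L$.

For a linear space $S$ of symmetric matrices, define
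$$\mathcal D_S=\{D\in\mathcal D: D^*1=0,\ a(x)-a(y)\in S\text{ for all }x,y\},\qquad \mathcal M_S=\mathcal D_S\cap\mathcal E.$$
Taking $S=\{0\}$ gives additive noise. Taking $S=\mathrm{Sym}$, the space of all symmetric matrices, imposes no restriction. For (2), define
$$\mathcal D_{\rm grad}=\{u\mapsto\alpha\Delta u+\operatorname{div}(u\nabla\psi):\alpha\in\mathbb R,\ \psi\in H^{r+2}\},\qquad\mathcal M_{\rm grad}=\mathcal D_{\rm grad}\cap\mathcal E.$$
Both $\mathcal D_S$ and $\mathcal D_{\rm grad}$ are closed subspaces of $\mathcal D$.

For $P,Q\in\mathcal E$, $D\in\mathcal D$ and $u\in H^{r+2}$, set
$$G^D_{Q,P}(t)u=\int_0^te^{(t-s)Q}De^{sP}u\,ds.$$

**Proposition 2.1.** *Let $P,Q\in\mathcal E$ and $t>0$.*

1. *For each integer $0\leqslant m\leqslant r$, the operator $Q$ with domain $H^{m+2}$ generates an analytic semigroup on $H^m$. In particular, $e^{tQ}:L^2\to H^{r+2}$ is bounded.*
2. *If $Q$ is smooth, this holds for all integers $m$, and $e^{tQ}$ is bounded between any two Sobolev spaces. Both $e^{tQ}$ and $e^{tQ^*}$ are injective with dense range.*
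3. *The map $(Q,t)\mapsto e^{tQ}$ is smooth into the bounded operators $H^r\to H^{r+2}$. On $H^{r+2}$, its derivative in the direction $D$ is $G^D_{Q,Q}(t)$.*
4. *With $G=G^D_{Q,P}$,*
$$e^{tQ}-e^{tP}=G^{Q-P}_{Q,P}(t),\qquad G(s+t)=e^{sQ}G(t)+G(s)e^{tP}.\tag{3}$$

These facts are standard, and Appendix A.1 recalls their proofs.

A bounded operator is *left-Fredholm* if it has finite-dimensional kernel and closed range. It is *right-Fredholm* if its range has finite codimension. Each property, together with the possibly infinite index, is preserved by compact perturbations and by sufficiently small perturbations. Small perturbations cannot increase the codimension of the range [11, §IV.5].

### 2.2 Causal interpretation of SDEs

An SDE on $\mathbb T^d$ can be read as an SDE on $\mathbb R^d$ with periodic coefficients. The intervention $X^l:=\zeta(X^{(-l)})$ deletes the $l$-th equation and substitutes $\zeta$ for that coordinate in the others. By [16, Theorem 5.3], two SDEs with Lipschitz coefficients, the same generator and the same initial law have the same post-intervention distribution for every $l$ and every Lipschitz $\zeta$.

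## 3 Main results

### 3.1 Prerequisites

Throughout, $p_0$ is a smooth positive probability density and $p_k=e^{t_kP}p_0$.

**Definition 3.1 (identifiability).** An operator $P\in\mathcal M$ is *identifiable in $\mathcal M$ from $p_0$* if the only $Q\in\mathcal M$ with $e^{t_kQ}p_0=p_k$ for $k=1,\dots,K$ is $Q=P$.

Let $e_1,e_2,\dots$ be the nonconstant real Fourier basis functions, and let $\mathcal T$ be their linear span.

**Definition 3.2 (almost every density).** Consider random densities $\rho+\sum_j\xi_je_j$, where $\rho$ is smooth, the $\xi_j$ are independent with Lebesgue densities, and the series almost surely converges in $C^\infty$ to a positive probability density. A set is *negligible* if it has probability zero under every such law. A property holds for *almost every* $p_0$ if it holds outside a negligible set.

Thus an arbitrarily small random perturbation of any smooth positive density has the property with probability one.

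The first lemma shows that, up to a compact error, a snapshot responds locally to a change in the coefficients.

**Lemma 3.1.** *Let $Q\in\mathcal E$, $u\in H^{r+2}$ and $t>0$. Choose $\lambda>0$ such that $\lambda-Q:H^{r+2}\to H^r$ is invertible. There is a compact operator $\mathcal R:\mathcal D\to H^r$ with*
$$(\lambda-Q)\,G^D_{Q,Q}(t)u=D\,e^{tQ}u+\mathcal RD.$$

The proof is in Appendix A.2. The local term depends on the jet $ju=(u,\nabla u,\nabla^2u)$ of the snapshot. Write $j_Su$ for this jet with its Hessian projected orthogonally onto $S$.

**Lemma 3.2.** *Let $P$ be a smooth Fokker–Planck operator, let $0<s_1<\dots<s_n$, and put $u_k=e^{s_kP}p_0$. For almost every $p_0$:*

*(a) if $n\geqslant2d+\dim S+1$, the vectors $j_Su_k(x)$ span $\mathbb R\times\mathbb R^d\times S$ at every $x$;*

*(b) if $n\leqslant d(d-1)/2+1$, the vectors $ju_1(x),\dots,ju_n(x),(0,0,\xi\xi^\top)$ are linearly independent for every $x$ and every unit vector $\xi$.*

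The proof is in Appendix B.2. These two lemmas confine the candidates that fit the data to a locally finite-dimensional set. They give no bound on its dimension, and they do not exclude candidates far from $P$. The following notion handles both difficulties.

**Definition 3.3 (separation).** Let $F_1,F_2$ be bounded operators from $H^{r+2}$ to Hilbert spaces. We say that $F_1$ is *separated from* $F_2$ if, for every $M>0$ and $R\in\mathbb N$, some $R$-dimensional space $V\subset\mathcal T$ satisfies
$$\|F_1\nu\|>M\|F_2\nu\|\qquad\text{for all }\nu\in V\setminus\{0\}.$$

**Lemma 3.3.** *Let $\Theta$ be an open subset of a separable Hilbert space. Let $F_1(D),F_2(D)$ be bounded operators from $H^{r+2}$ to fixed Hilbert spaces, with $C^1$ dependence on $D\in\Theta$. Assume that $F_1(D)$ is separated from $F_2(D)$ for every $D\in\Theta$. Then, for almost every $p_0$, no $D\in\Theta$ satisfies*
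$$F_1(D)p_0=0,\qquad F_2(D)p_0=0,\qquad\partial_D[F_2(D)p_0]\text{ is left-Fredholm}.\tag{4}$$

The proof is in Appendix B.3.

### 3.2 Conditions for identifying generators of general SDEs

We impose two conditions on the observation times.

- **A1.** $t_3>t_1+t_2$.
- **A2.** The number $\theta=t_1/(t_1+t_2)$ is irrational, and $\liminf_{n\to\infty}n^{2/d}\operatorname{dist}(n\theta,\mathbb Z)=0$.

For $d\geqslant3$, Dirichlet's approximation theorem shows that A2 says only that $t_2/t_1$ is irrational. For $d=2$, it says that $\theta$ has unbounded partial quotients, which is true for almost every $\theta$. For $d=1$, it holds on a dense set of measure zero. The later times are arbitrary.

**Lemma 3.4.** *Assume A1 and A2. Let $P\in\mathcal E$ be smooth, let $Q\in\mathcal E$ and $D\in\mathcal D\setminus\{0\}$, and put $G=G^D_{Q,P}$. Then $(G(t_1),G(t_2)):H^{r+2}\to(L^2)^2$ is separated from $e^{t_3P}:H^{r+2}\to H^{r+2}$.*

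This is the central step, and it is proved in Appendix A.4. If separation failed, then stepping forward by $t_1$ and backward by $t_2$ would show that $G(\delta)$ has low approximate rank at very small times $\delta$. A nonzero differential operator $D$ forces that rank to be at least of order $\delta^{-d/2}$.

**Theorem 3.5.** *Assume A1 and A2, and let $K\geqslant2d+\dim S+4$. For every smooth $P\in\mathcal M_S$ and almost every $p_0$, the following hold.*

*(a) $P$ is identifiable in $\mathcal M_S$ from $p_0$.*

*(b) For every compact $\mathcal K\subset\mathcal M_S$ there is $C<\infty$ such that, for all $Q\in\mathcal K$ and $q_0\in H^{r+2}$,*
$$\|Q-P\|_{\mathcal D}\leqslant C\sum_{k=0}^K\|e^{t_kQ}q_0-p_k\|_{r+2}.\tag{5}$$

The proof is in Appendix A.5. In (a), the candidates need not be close to $P$ or obey any prior bound. In (b), one may take $\mathcal K$ to consist of all operators in the model with a given ellipticity constant and a given $H^{r+1}$ bound on the coefficients.

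Geometrically, the snapshots from $t_3$ onward leave a finite-dimensional family of candidates, and this family depends on $p_0$ only through $p_3$. In infinitely many directions, a change of $p_0$ affects the mismatch at $t_1$ and $t_2$ much more than it affects $p_3$. A finite-dimensional family cannot compensate for all these directions.

**Remark.** For fixed $\mathcal K$, estimate (5) survives small changes of $p_0$ and of the times. The times therefore need not be realized with infinite precision.

**Corollary 3.5.1.** *Let $P$ and $p_0$ satisfy the conclusions of Theorem 3.5.*

*(a) Among SDEs in $\mathcal M_S$ with Lipschitz coefficients and a given initial law on $\mathbb R^d$ projecting to $p_0$, the snapshots determine the post-intervention distribution for every Lipschitz intervention.*

*(b) Suppose $P$ belongs to a known compact set $\mathcal K\subset\mathcal M_S$, and $n$ independent samples are drawn from each snapshot. For every $\eta>0$, there is an estimator with $\mathbb E\|\hat P-P\|_{\mathcal D}=O(n^{-1/2+\eta})$.*

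The proof is in Appendix A.6. The rate uses the smoothness of $P$ and $p_0$, and its constant depends on them.

### 3.3 Conditions for identifying generators of gradient-flow SDEs

Reversibility removes the conditions on the times.

**Lemma 3.6.** *Let $d\geqslant2$, let $P\neq Q$ belong to $\mathcal M_{\rm grad}$, and let $t,\tau>0$. Then $e^{tQ}-e^{tP}:H^{r+2}\to L^2$ is separated from $(e^{\tau Q}-e^{\tau P})e^{tP}:H^{r+2}\to H^{r+2}$.*

**Theorem 3.7.** *Let $d\geqslant2$ and $K=2$, with arbitrary $0<t_1<t_2$. Every smooth $P\in\mathcal M_{\rm grad}$ is identifiable in $\mathcal M_{\rm grad}$ from almost every $p_0$.*

The proofs are in Appendices A.7 and A.8.

### 3.4 The number of snapshots required

**Theorem 3.8.** *Fix arbitrary observation times. Suppose either that $\mathcal M=\mathcal M_{\rm Sym}$ and $1\leqslant K\leqslant d(d-1)/2+1$, or that $\mathcal M=\mathcal M_{\rm grad}$ and $K=1$. Give the smooth pairs $(P,p_0)$, with $P\in\mathcal M$, the topology of $\mathcal D\times H^{r+2}$. For an open dense set of these pairs, a continuum of operators in $\mathcal M$ produces the same snapshots as $P$.*

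The proof is in Appendix A.9. A nonempty open set of densities is not negligible. Hence the number of snapshots in Theorem 3.7 is optimal, and the number in Theorem 3.5 for $S=\mathrm{Sym}$ is optimal up to an additive $O(d)$.

## 4 Examples

**A valid design.** Take $t_1=1$, $t_2=e$ and $t_k=k+1$ for $k\geqslant3$. Then $t_3>t_1+t_2$, and $\theta=[0;3,1,2,1,1,4,1,1,6,\dots]$ has unbounded partial quotients. So A1 and A2 hold for all $d\geqslant2$. In two dimensions, nine snapshots identify an arbitrary drift with additive noise, and twelve identify an arbitrary generator.

**Some initial densities must be excluded.** If $p_0$ is stationary for $P$, then $P$ and $2P$ have the same marginals. Failures also occur out of equilibrium. If $d=2$, $c=I$ and $p_0$ depends only on $x_2$, then every shear drift $(\beta(x_2),0)$ produces the same marginals as zero drift.

**Some condition on the times is necessary.** Suppose every $t_k$ is an integer multiple of $\tau$, and take $c=I$. The drifts $0$ and $(1/\tau,0,\dots,0)$ give identical snapshots for every $p_0$ and every $K$.

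## 5 Related work

Wang et al. [18] identify linear generators from the law of the process. Guan et al. [5] replace that law by continuously observed marginals, for linear drift and additive noise. Gradient flows with known diffusivity are treated in [7, 12]. Guan et al. [6] allow an unknown diffusivity and characterize identifiability under continuous observation. They also show that three randomly timed marginals distinguish the members of any fixed countable family. On the torus, Theorem 3.7 covers the whole nonparametric family at fixed times, for almost every initial density.

The closest work on non-gradient drift is by Nguyen and Malysheva [14]. With known diffusion, they obtain rank conditions when both the density and its time derivative are given at several times. They stress that snapshots alone are a weaker form of data, and they exhibit temporal aliasing. Their rank condition on the scores is the analogue of Lemma 3.2(a) with $S=\{0\}$. Theorem 3.5 treats snapshots alone and also recovers the diffusion.

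Recovering a scalar parabolic coefficient from final-time data is a classical inverse problem [3, 10, 13, 17], and the Fredholm reduction in Lemma 3.1 follows that tradition. Recovering coefficients from the jets of several solutions comes from hybrid imaging [1, 2]. Lemma 3.3 is a measure-theoretic variant of Henry's transversality theorem [8, Chapter 5], and the almost-everywhere formulation is in the spirit of delay embedding theorems [15]. The walk with two step lengths in Appendix A.4 is familiar from the Fine–Wilf periodicity theorem [4]. The new ingredients are the separation estimates in Lemmas 3.4 and 3.6 and their use to obtain global uniqueness from one population.

## 6 Conclusion and discussion

Finitely many snapshots of one generically initialized population determine a general nondegenerate generator on the torus, and with it the effects of interventions. The number required is $d^2/2+O(d)$ in general and exactly three for gradient flows with $d\geqslant 2$.

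The proofs use a compact state space, nondegenerate noise and a generic smooth initial density. They therefore do not subsume the results on $\mathbb R^d$ in [5, 6, 18], and they do not cover an exact point mass as the initial law. The stability constant is not explicit. We leave open the exact number of snapshots for general SDEs, and whether equally spaced snapshots suffice for a generic generator.

## Appendix A. Detailed proofs

The positive constants $C$ and $c_0$ may change from line to line.

### A.1 Proof of Proposition 2.1

Let $a$ be the leading coefficient of $Q$. Since $r-1>d/2$, the Sobolev product estimates give
$$\|\partial^\beta Qu-\operatorname{div}(a\nabla\partial^\beta u)\|_0\leqslant C\|u\|_{m+1},\qquad|\beta|\leqslant m\leqslant r.$$
Thus, for large $\lambda$, the form $\langle(\lambda-Q)u,w\rangle_{H^m}$ is bounded and coercive on $H^{m+1}$. The associated semigroup on $H^m$ is analytic [11, Chapters VI and IX]. Elliptic regularity for $\operatorname{div}(a\nabla\cdot)$, applied to each $\partial^\beta u$, shows that the domain is $H^{m+2}$. Iteration gives the smoothing property.

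For smooth $Q$, the argument applies to $Q$ and $Q^*$ for every $m\geqslant0$, and duality covers negative $m$. If $e^{tQ}u=0$, analyticity gives $e^{sQ}u=0$ for all $s>0$, so $u=0$. The same holds for $Q^*$, which gives density of the ranges.

The first identity in (3) follows by differentiating $e^{(t-s)Q}e^{sP}u$ in $s$. The second follows by splitting the integral that defines $G$.

Finally, write
$$e^{tQ}=\frac1{2\pi i}\int e^{zt}(z-Q)^{-1}dz$$
along the boundary of a sector containing the spectrum. On and outside this contour, $(z-Q)^{-1}:H^r\to H^{r+2}$ is uniformly bounded. The Neumann series for $(z-Q-D)^{-1}$ therefore converges uniformly for small $D$. This proves smoothness, and the first identity in (3) identifies the derivative. ∎

### A.2 Proof of Lemma 3.1

Put $p(s)=e^{sQ}u$ and $w=G^D_{Q,Q}(t)u$. Then
$$w=\int_0^{t/2}e^{(t-s)Q}Dp(s)\,ds+\int_0^{t/2}e^{sQ}Dp(t-s)\,ds.$$
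Apply $Q$ and integrate the second term by parts:
$$Qw+Dp(t)=\int_0^{t/2}Qe^{(t-s)Q}Dp(s)\,ds+e^{tQ/2}Dp(t/2)+\int_0^{t/2}e^{sQ}D\dot p(t-s)\,ds.$$
In $H^{r+2}$, the function $p$ is bounded on $[0,t]$ and $\dot p$ is bounded on $[t/2,t]$. Analyticity and interpolation give $\|e^{sQ}\|_{H^r\to H^{r+1}}\leqslant Cs^{-1/2}$. Also, $Qe^{sQ}:H^r\to H^{r+1}$ is uniformly bounded for $s\in[t/2,t]$.

Hence both $w$ and the right side above have $H^{r+1}$ norm at most $C\|D\|_{\mathcal D}$. The lemma follows because $H^{r+1}$ embeds compactly in $H^r$. ∎

### A.3 Two auxiliary lemmas

**Lemma A.1.** *Suppose $F_1$ is not separated from $F_2$, and both extend boundedly to $H^m$. Then, for some $M$, the inequality $\|F_1\nu\|\leqslant M\|F_2\nu\|$ holds on a closed subspace of finite codimension in $H^m$.*

*Proof.* Choose $M,R$ for which separation fails. On the mean-zero subspace of $H^m$, represent the form $\|F_1\nu\|^2-M^2\|F_2\nu\|^2$ by a bounded self-adjoint operator. If its spectral subspace for $(0,\infty)$ had dimension at least $R$, the form would be positive definite on an $R$-dimensional space. By density, it would be positive definite on such a space inside $\mathcal T$, contrary to the choice of $M,R$. The orthogonal complement of this spectral subspace has the required properties. ∎

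**Lemma A.2.** *Let $P,Q\in\mathcal E$, and let $D\in\mathcal D\setminus\{0\}$ have order $\ell\in\{0,1,2\}$. For all small $\delta>0$ there is a space $W_\delta\subset C^\infty$ with $\dim W_\delta\geqslant c_0\delta^{-d/2}$ on which*
$$\|G^D_{Q,P}(\delta)u\|_0\geqslant c_0\delta^{1-\ell/2}\|u\|_0,\qquad\|u\|_{-2d-2}\leqslant C\delta^{d+1}\|u\|_0.$$

*Proof.* Choose $x_*$ at which the order-$\ell$ part of $D$ is nonzero, and let $D_*$ be that part with its coefficients frozen at $x_*$. Take a nonzero $\varphi\in C_c^\infty((0,1)^d)$ and put $\chi=\Delta^{d+1}\varphi$. The Fourier transform shows that $D_*\chi\neq0$.

Inside a small fixed ball about $x_*$, place at least $c_0\varepsilon^{-d}$ disjoint cubes $x_i+\varepsilon(0,1)^d$. Let $W$ be the span of the functions $\chi((x-x_i)/\varepsilon)$. If the ball and $\varepsilon$ are small enough, then for all $u\in W$,
$$\|Du\|_0\geqslant c_0\varepsilon^{-\ell}\|u\|_0,\qquad\|u\|_{\ell+2}\leqslant C\varepsilon^{-\ell-2}\|u\|_0,\qquad\|u\|_{-2d-2}\leqslant C\varepsilon^{2d+2}\|u\|_0.$$
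The first two bounds follow by scaling, continuity of the coefficients and disjointness of the supports. For the third, write $u=\varepsilon^{2d+2}\Delta^{d+1}w$, where $w$ is the corresponding combination of copies of $\varphi$.

Next,
$$e^{(\delta-s)Q}De^{sP}u-Du=(e^{(\delta-s)Q}-1)Du+e^{(\delta-s)Q}D(e^{sP}-1)u.$$
The coefficients of $D$ are $C^2$, so each term on the right has $L^2$ norm at most $C\delta\|u\|_{\ell+2}$. Integration over $s\in[0,\delta]$ gives
$$\|G^D_{Q,P}(\delta)u\|_0\geqslant\delta\varepsilon^{-\ell}(c_0-C\delta\varepsilon^{-2})\|u\|_0.$$
Take $\varepsilon=\Lambda\sqrt\delta$ with a sufficiently large constant $\Lambda$. ∎

### A.4 Proof of Lemma 3.4

Suppose separation fails. By Lemma A.1, there is a closed subspace $\mathcal N\subset H^{r+2}$ of finite codimension $R$ such that
$$\|G(t_j)\nu\|_0\leqslant M\|e^{t_3P}\nu\|_{r+2},\qquad\nu\in\mathcal N,\quad j=1,2.\tag{6}$$

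**Reaching a small time.** Put $T=t_1+t_2$ and $U(s)=G(s)e^{(T-s)P}$ for $0\leqslant s\leqslant T$. Then $U(0)=0$. By (3), whenever $s+t_j\leqslant T$,
$$U(s+t_j)-U(s)=e^{sQ}G(t_j)e^{(T-s-t_j)P}.\tag{7}$$

On $[0,T)$, rotation by $t_1$ modulo $T$ either adds $t_1$ or subtracts $t_2$. For $n\geqslant1$, let $\delta=T\operatorname{dist}(n\theta,\mathbb Z)>0$. Since $nt_1\equiv\pm\delta\pmod T$, an orbit of $n$ steps joins $0$ and $\delta$ in one direction or the other. Hence $U(\delta)$ is a signed sum of $n$ operators of the form (7).

For each of these $n$ terms, require that $e^{(T-s-t_j)P}\nu\in\mathcal N$. This defines a closed subspace $\mathcal N_n\subset H^{r+2}$ of codimension at most $nR$. The semigroups are bounded on $[0,T]$, and $e^{t_3P}$ commutes with $e^{(T-s-t_j)P}$. Thus (6) gives
$$\|G(\delta)e^{(T-\delta)P}\nu\|_0\leqslant Cn\|e^{t_3P}\nu\|_{r+2},\qquad\nu\in\mathcal N_n,$$
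with $C$ independent of $n$.

Set $u=e^{(T-\delta)P}\nu$. Then $e^{t_3P}\nu=e^{(t_3-T+\delta)P}u$, and $t_3-T>0$ by A1. The smoothing property yields
$$\|G(\delta)u\|_0\leqslant Cn\|u\|_{-2d-2}.\tag{8}$$
This extends to the closure of $e^{(T-\delta)P}\mathcal N_n$ in $H^{r+2}$. The closure has codimension at most $nR$, because $e^{(T-\delta)P}$ has dense range.

**Counting dimensions.** By A2, there is a sequence of $n$ along which $n\delta^{d/2}\to0$. Far along this sequence, the space $W_\delta$ of Lemma A.2 has dimension greater than $nR$. It therefore contains a nonzero $u$ satisfying (8). For this $u$,
$$c_0\delta\|u\|_0\leqslant\|G(\delta)u\|_0\leqslant Cn\delta^{d+1}\|u\|_0.$$
This is impossible, since $n\delta^d\to0$. ∎

### A.5 Proof of Theorem 3.5

We treat the nonlinear problem ($h=1$) and its linearization ($h=0$) together. For $h\in\{0,1\}$, let
$$\Theta_h=\{D\in\mathcal D_S\setminus\{0\}:P+hD\in\mathcal E\}.$$
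For $D\in\Theta_h$, put $Q=P+hD$ and $G=G^D_{Q,P}$, and define
$$F_1(D)=(G(t_1),G(t_2)),\qquad F_2(D)=\big(G(t_k-t_3)e^{t_3P}\big)_{k=4}^K.$$
These operators take values in $(L^2)^2$ and $(H^{r+2})^{K-3}$. By Proposition 2.1, they are bounded and depend smoothly on $D$. Since $\|F_2(D)\nu\|\leqslant C\|e^{t_3P}\nu\|_{r+2}$, Lemma 3.4 shows that $F_1(D)$ is separated from $F_2(D)$.

Choose $p_0$ outside three negligible sets: those of Lemma 3.3 for $h=0$ and $h=1$, and that of Lemma 3.2(a) for the times $t_4,\dots,t_K$. The last applies because $K-3\geqslant2d+\dim S+1$.

**The Fredholm condition.** Consider the map
$$\mathcal D_S\to(H^r)^{K-3},\qquad E\mapsto(Ep_k)_{k=4}^K.\tag{9}$$
The operators $E$ whose leading coefficient takes values in $S$ form a closed subspace of finite codimension. On this subspace, (9) multiplies the coefficient vector $(g,v,a)(x)$ by the matrix with rows $j_Sp_k(x)$. That matrix is smooth and injective at every $x$, so it has a smooth left inverse. Hence (9) is left-Fredholm.

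The derivative of $F_2(D)p_0$ with respect to $D$ is
$$E\mapsto\big(G^E_{Q,Q}(t_k-t_3)p_3\big)_{k=4}^K.\tag{10}$$
If $h=0$, or if $h=1$ and $F_2(D)p_0=0$, then $e^{(t_k-t_3)Q}p_3=p_k$. By Lemma 3.1, applying the isomorphism $\lambda-Q$ to (10) then gives a compact perturbation of (9). So (10) is left-Fredholm.

**Identifiability.** Suppose $D\in\Theta_h$ and $G(t_k)p_0=0$ for every $k$. By (3),
$$G(t_k-t_3)p_3=G(t_k)p_0-e^{(t_k-t_3)Q}G(t_3)p_0.\tag{11}$$
Thus $D$ satisfies all three conditions in (4), contrary to the choice of $p_0$. For $h=1$, this proves (a).

**Stability.** Let $\Sigma(Q)=(e^{t_kQ}p_0)_{k=1}^K\in(H^{r+2})^K$. The case $h=0$ shows that $\Sigma'(P)$ is injective on $\mathcal D_S$. By (11), the left-Fredholm operator (10) for $h=0$ is a bounded operator composed with $\Sigma'(P)$. Therefore $\Sigma'(P)$ is left-Fredholm, and hence bounded below.

It follows that $\|Q-P\|_{\mathcal D}\leqslant C\|\Sigma(Q)-\Sigma(P)\|$ in an open ball about $P$. On the rest of $\mathcal K$, the same inequality follows from (a) and compactness. Finally,
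$$\|e^{t_kQ}(q_0-p_0)\|_{r+2}\leqslant C\|q_0-p_0\|_{r+2}$$
uniformly on $\mathcal K$. This proves (5).

The map $\Sigma$ and its derivative are jointly continuous in $Q$, $p_0$ and the times. Both lower bounds therefore persist under small changes of $p_0$ and the times, which proves the remark. ∎

### A.6 Proof of Corollary 3.5.1

Part (a) follows from Theorem 3.5(a) and the result quoted in Section 2.2.

For (b), let $\hat p_k$ be the empirical Fourier series of the $k$-th sample, truncated at frequency $n^\gamma$ with $\gamma>0$. Since $p_k$ is smooth, the bias decays faster than every power of $n$. Consequently,
$$\mathbb E\|\hat p_k-p_k\|_{r+2}^2\leqslant Cn^{-1+\gamma(2r+4+d)}.$$
Let $\hat P$ be a measurable minimizer of $\sum_k\|e^{t_kQ}\hat p_0-\hat p_k\|_{r+2}$ over $Q\in\mathcal K$. Compare its objective value with that of $P$, and apply (5) with $q_0=\hat p_0$. This gives
$$\|\hat P-P\|_{\mathcal D}\leqslant C\sum_k\|\hat p_k-p_k\|_{r+2}.$$
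Take $\gamma$ sufficiently small. ∎

### A.7 Proof of Lemma 3.6

Put $A=e^{tP}$, $B=e^{tQ}$ and $\Gamma=e^{\tau Q}-e^{\tau P}$. At positive times, both semigroups map $L^2$ into $H^r$, so they are Hilbert–Schmidt on $L^2$. Splitting a time interval into three parts shows that $B-A:L^2\to L^2$ and $\Gamma:L^2\to H^{r+2}$ are trace class.

An operator $\alpha\Delta+\operatorname{div}(\,\cdot\,\nabla\psi)$ in $\mathcal M_{\rm grad}$ is self-adjoint on $L^2(e^{\psi/\alpha}dx)$. Thus each of $A$ and $B$ is positive and self-adjoint for an equivalent norm on $L^2$. In particular, $z(z+A)^{-1}$ and $z(z+B)^{-1}$ are bounded uniformly in $z>0$. So is
$$Y_z:=B(z+B)^{-1}-A(z+A)^{-1}=z(z+B)^{-1}(B-A)(z+A)^{-1}.$$
The last expression also gives the trace norm bound $\|Y_z\|_{\rm tr}\leqslant C/z$.

Suppose separation fails. By Lemma A.1, we have $\|(B-A)\nu\|_0\leqslant M\|\Gamma A\nu\|_{r+2}$ on a closed subspace $\mathcal N\subset L^2$ of finite codimension $R$. Let $\Pi_z$ be the orthogonal projection onto $(z+A)\mathcal N$, which is closed and has the same codimension. Then
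$$\|Y_z\Pi_zu\|_0\leqslant C\|\Gamma A(z+A)^{-1}\Pi_zu\|_{r+2}.$$
By the min-max principle, the singular values of $Y_z\Pi_z$ are at most $C$ times those of $\Gamma$. The operator $Y_z(1-\Pi_z)$ has rank at most $R$ and uniformly bounded norm. Hence
$$\|Y_z\|_{\rm tr}\leqslant C\min(1,1/z).$$

For $0<\vartheta\leqslant1/2$ and $x\geqslant0$,
$$x^\vartheta=\frac{\sin\pi\vartheta}{\pi}\int_0^\infty z^{\vartheta-1}\frac{x}{z+x}\,dz.$$
Apply this to $A$ and $B$ by the spectral theorem, with $\vartheta=\delta/t$. For $\delta\leqslant t/2$ we obtain
$$\|e^{\delta Q}-e^{\delta P}\|_{\rm tr}\leqslant\vartheta\int_0^\infty z^{\vartheta-1}\|Y_z\|_{\rm tr}\,dz\leqslant C\vartheta\Big(\frac1\vartheta+\frac1{1-\vartheta}\Big)\leqslant2C.$$

On the other hand, $D=Q-P$ is nonzero and $D^*1=0$, so its order $\ell$ is at least one. Lemma A.2 and (3) give
$$\|e^{\delta Q}-e^{\delta P}\|_{\rm tr}\geqslant c_0\delta^{1-(\ell+d)/2}.$$
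For $d\geqslant2$, this diverges as $\delta\to0$, a contradiction. ∎

### A.8 Proof of Theorem 3.7

Let $\Theta=\{D\in\mathcal D_{\rm grad}\setminus\{0\}:P+D\in\mathcal E\}$. With $Q=P+D$ and $\tau=t_2-t_1$, put
$$F_1(D)=e^{t_1Q}-e^{t_1P},\qquad F_2(D)=(e^{\tau Q}-e^{\tau P})e^{t_1P}.$$
By Lemma 3.6, these operators satisfy the hypotheses of Lemma 3.3.

Suppose $Q\neq P$ reproduces the snapshots. Then $F_1(D)p_0=0$ and $F_2(D)p_0=0$. By Lemma 3.1, the operator $(\lambda-Q)\,\partial_D[F_2(D)p_0]$ is a compact perturbation of
$$(\alpha,\psi)\mapsto\alpha\Delta p_2+\operatorname{div}(p_2\nabla\psi),\tag{12}$$
where $\psi$ is normalized to have mean zero.

The density $p_2$ is smooth and positive. Hence $\psi\mapsto\operatorname{div}(p_2\nabla\psi)$ is an isomorphism between the mean-zero subspaces of $H^{r+2}$ and $H^r$, and (12) is left-Fredholm. Thus (4) holds, so $p_0$ lies in the negligible set of Lemma 3.3. ∎

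### A.9 Proof of Theorem 3.8

Let $Y$ be the product of $K$ copies of the mean-zero subspace of $H^{r+2}$. For $Q\in\mathcal M$ and a positive probability density $u\in H^{r+2}$, put
$$\Sigma(Q,u)=(e^{t_kQ}u-1)_{k=1}^K\in Y.$$

**The derivative has positive index.** We first show that $\partial_Q\Sigma$ is right-Fredholm with positive index at a dense set of smooth pairs. The operator $\lambda-Q$ is an isomorphism between the mean-zero subspaces of $H^{r+2}$ and $H^r$. By Lemma 3.1, it therefore suffices to prove the claim for
$$\mathcal BD=(Dp_1,\dots,Dp_K),$$
viewed as a map into mean-zero $H^r$ functions.

In the gradient case, $\mathcal B$ is (12) with $p_1$ in place of $p_2$. It is surjective and has a one-dimensional kernel.

In the general case, perturb $p_0$ slightly so that Lemma 3.2(b) holds for $t_1,\dots,t_K$. On all of $\mathcal D$, define
$$\hat{\mathcal B}D=\big(Dp_1,\dots,Dp_K,(1-\Delta)^{-1}D^*1\big),\qquad D^*1=\sum_{i,j}\partial_i\partial_ja_{ij}-\operatorname{div}v+g.$$
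This is a pseudodifferential system of order zero acting on $(g,v,a)$. At a unit covector $\xi$, its principal symbol has rows $jp_1(x),\dots,jp_K(x)$ and $-(0,0,\xi\xi^\top)$. These rows are independent, so the symbol is surjective. It is not injective, because $K+1<1+d(d+3)/2$.

Such a system is right-Fredholm exactly when its symbol is surjective, and left-Fredholm exactly when its symbol is injective [9, §19.5]. Hence $\hat{\mathcal B}$ has a range of finite codimension and an infinite-dimensional kernel. The operator $\mathcal B$ on $\mathcal D_{\rm Sym}$ has the same kernel, and its range is $\{y:(y,0)\in\operatorname{ran}\hat{\mathcal B}\}$. So $\mathcal B$ is right-Fredholm with index $+\infty$.

**Passing to the nonlinear map.** Take a small open ball of pairs $(Q,u)$ about one of the pairs just found. The right-Fredholm property and the index persist on this ball. The codimension of $\operatorname{ran}\partial_Q\Sigma$ attains its minimum over the ball on a nonempty open set $O$. Mollification shows that $O$ contains smooth pairs.

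Fix $(P,p_0)\in O$, and let $\Pi$ be the orthogonal projection of $Y$ onto $\operatorname{ran}\partial_Q\Sigma(P,p_0)$. Then $Q\mapsto\Pi\Sigma(Q,p_0)$ is a submersion near $P$. Its level set through $P$ is locally a connected manifold of positive dimension.

For $Q$ near $P$, we have $\operatorname{ran}\partial_Q\Sigma+\ker\Pi=Y$, and the codimension of that range equals $\dim\ker\Pi$. The sum is therefore direct. So $\partial_Q\Sigma$ vanishes on the tangent spaces of the level set, and $\Sigma$ is constant on it.

Every smooth pair in $O$ thus admits a continuum of operators with the same snapshots. The ball was arbitrarily small and its center ranged over a dense set, which proves the theorem. ∎

## Appendix B. Genericity of the identifiability conditions

### B.1 A criterion for negligibility

**Lemma B.1.** *Let $Z\subset H^{r+2}$ be a Borel set, or the projection of a Borel set from a product with a separable Hilbert space. Suppose there is a finite-dimensional $V\subset\mathcal T$ such that $\{\nu\in V:u+\nu\in Z\}$ has Lebesgue measure zero for every $u$. Then $Z$ is negligible.*

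*Proof.* The set $Z$ is analytic, hence universally measurable. Choose $J$ with $V\subset V_J:=\operatorname{span}(e_1,\dots,e_J)$. By Fubini's theorem, $Z$ meets every translate of $V_J$ in a null set. Conditionally on $(\xi_j)_{j>J}$, a random density as in Definition 3.2 has an absolutely continuous law on one such translate. It therefore belongs to $Z$ with probability zero. ∎

### B.2 Proof of Lemma 3.2

Fix $x$. We claim that the linear map
$$\mathcal T\to(\mathbb R\times\mathbb R^d\times\mathrm{Sym})^n,\qquad\nu\mapsto\big(j(e^{s_kP}\nu)(x)\big)_{k=1}^n\tag{13}$$
is surjective. Otherwise there are distributions $f_k$ supported at $x$, not all zero, such that $\sum_ke^{s_kP^*}f_k$ equals a constant $\kappa$. Let $i$ be the first index with $f_i\neq0$. Since $e^{s_iP^*}$ is injective and fixes constants,
$$f_i=\kappa-\sum_{k>i}e^{(s_k-s_i)P^*}f_k.$$
The right side is smooth. A smooth function supported at one point vanishes, which is a contradiction.

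Surjectivity on a given finite-dimensional subspace is an open condition in $x$. By compactness of $\mathbb T^d$, one finite-dimensional $V\subset\mathcal T$ makes (13) surjective for all $x$. Fix $u\in H^{r+2}$ and consider the initial data $u+\nu$ with $\nu\in V$.

For (a), send $(x,\nu)$ to the matrix with columns $j_S(e^{s_kP}(u+\nu))(x)$. This map is a submersion. The matrices of deficient rank form a finite union of manifolds of codimension at least
$$n-(1+d+\dim S)+1\geqslant d+1.$$
Their preimage in $\mathbb T^d\times V$ has dimension less than $\dim V$, so its projection to $V$ is null.

For (b), project the $n$ full jets onto the orthogonal complement of $(0,0,\xi\xi^\top)$, which has dimension $d(d+3)/2$. In local trivializations, this defines a submersion of $(x,\xi,\nu)$. Linear dependence has codimension at least $d(d+3)/2-n+1\geqslant2d$, while $(x,\xi)$ ranges over a manifold of dimension $2d-1$. The exceptional $\nu$ again form a null set.

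In both cases the exceptional initial data form a closed set, so Lemma B.1 applies. ∎

### B.3 Proof of Lemma 3.3

Let $\mathcal H$ be the Hilbert space containing $\Theta$. Let $Z\subset\Theta\times H^{r+2}$ be the set of pairs $(D,u)$ that satisfy (4) with $u$ in place of $p_0$. It is the intersection of a closed set and an open set.

Fix $(D_0,u_0)\in Z$. Let $L_i$ be the derivative of $D\mapsto F_i(D)u_0$ at $D_0$, and let $\pi$ be the orthogonal projection onto $\ker L_2$. This kernel has finite dimension $k$, and
$$\|E\|\leqslant C_1(\|L_2E\|+\|\pi E\|),\qquad E\in\mathcal H.\tag{14}$$
By separation, there is a space $V\subset\mathcal T$ of dimension $k+1$ such that
$$\|F_1(D_0)\nu\|>C_1\|L_1\|\,\|F_2(D_0)\nu\|,\qquad\nu\in V\setminus\{0\}.\tag{15}$$

Consider $\Phi(D,u)=(F_1(D)u,F_2(D)u,\pi D)$. Suppose its derivative at $(D_0,u_0)$ annihilates $(E,\nu)\in\mathcal H\times V$. Then (14) gives $\|E\|\leqslant C_1\|F_2(D_0)\nu\|$, and so
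$$\|F_1(D_0)\nu\|=\|L_1E\|\leqslant C_1\|L_1\|\,\|F_2(D_0)\nu\|.$$
By (15), $\nu=0$, and then $E=0$. The derivative is thus injective on $\mathcal H\times V$. It is bounded below on $\mathcal H\times\{0\}$ by (14), and $V$ is finite-dimensional, so it is bounded below on $\mathcal H\times V$.

Since $\Phi$ is $C^1$, there is an open ball $U$ about $(D_0,u_0)$ such that
$$\|u-u'\|_{r+2}\leqslant C\|\pi D-\pi D'\|$$
whenever $(D,u),(D',u')\in Z\cap U$ and $u-u'\in V$. The projection of $Z\cap U$ to $H^{r+2}$ therefore meets each translate of $V$ in a Lipschitz image of a subset of $\mathbb R^k$. Such an image is null in dimension $k+1$. By Lemma B.1, the projection is negligible.

By separability, countably many such balls cover $Z$. Hence the projection of $Z$ is negligible. ∎
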